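\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\newtheorem{tw}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{fa}{Fact}
\newtheorem{rem}{Remark}

\newcommand{\ux}{\underline{x_1}}
\newcommand{\ox}{\overline{x_1}}
\newcommand{\de}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\begin{center}
{\Large Stationary compressible Navier--Stokes equations with inflow condition:\\[3pt]
a short proof of existence and uniqueness in fractional Sobolev spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip8mm

\centerline{\bf Abstract}

\vskip2mm

We give a short proof of the theorem of Mucha and Piasecki on steady compressible flows close to a constant one, in plane domains whose boundary is tangent to the flow at some points. The density lies in $W^s_p$ and need not have a gradient. We estimate it by integrating along streamlines, and we compare two densities by means of a stream function. The only coupled linear system to be inverted has constant coefficients. The argument works for every positive viscosity, whereas the original theorem requires a large one. We also show that a norm of the inflow density, omitted from the bound in the original statement, has to be included there.

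\vskip8mm

\section{Introduction}

This note concerns steady barotropic flows through a bounded domain $\Omega\subset\R^2$ with boundary $\Gamma$. The velocity $v$ and the density $\rho$ satisfy
\begin{equation}\label{main}
\begin{array}{lcl}
\rho v\cdot\nabla v-\mu\Delta v-(\mu+\nu)\nabla\dv v+\nabla\pi(\rho)=0 & \mbox{in} & \Omega,\\
\dv(\rho v)=0 & \mbox{in} & \Omega,\\
n\cdot2\mu{\bf D}(v)\cdot\tau+f\,v\cdot\tau=b & \mbox{on} & \Gamma,\\
v\cdot n=d & \mbox{on} & \Gamma,\\
\rho=\rho_{in} & \mbox{on} & \Gamma_{in}.
\end{array}
\end{equation}
Here $n$ is the outer normal, $\tau=(-n_2,n_1)$, ${\bf D}(v)$ is the symmetric gradient, $f$ is a friction coefficient, and $\Gamma_{in}$ is the part of the boundary through which the fluid enters.

Small solutions with a flux through the boundary go back to Valli and Zaj\c aczkowski \cite{VZ}. Large weak solutions were constructed, for a singular pressure law, by Feireisl and Novotn\'y \cite{FN}. The regularity of the density is limited by the points where streamlines touch the boundary. Kweon and Kellogg \cite{KK} obtained $\rho\in W^1_p$ for $2<p<3$ when the curvature does not vanish at these points. In a cylinder this restriction on $p$ disappears \cite{P1,MP1}. Plotnikov, Ruban and Soko\l owski \cite{PRS} worked in fractional spaces, keeping the information $\nabla\rho\in L_2$.

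Mucha and Piasecki \cite{MP} dispensed with the gradient of the density. For a linear pressure and a large viscosity they obtained a unique small solution in $W^{1+s}_p\times W^s_p$, allowing tangency of any finite order. Their proof is the only one known to us. Its core is an estimate for the transport equation, obtained by doubling the variables and analysing at length a singular boundary integral. This is combined with an energy estimate for a system with variable coefficients, a Galerkin construction, and a dual transport problem.

We replace these steps by three observations.
\begin{enumerate}
\item Along the inflow boundary, the label of a streamline is a bi-Lipschitz function of the height $x_2$. So after straightening the streamlines the boundary is no flatter than before, and the transport estimate can be read off the solution formula.
\item The difference of two mass fluxes has a stream function which solves the same transport equation. Hence the same estimate controls the difference of two densities in $W^{s-1}_p$.
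\item The effective viscous flux and the vorticity gain one derivative, so their differences can be measured in $W^s_p$. With these as unknowns, it suffices to invert the linearization at the constant flow, and the Fredholm alternative does this for every viscosity.
\end{enumerate}
Several ingredients are borrowed. Streamlines were straightened, in a cylinder, in \cite{MP1}. For horizontal velocity fields, Piasecki \cite{P3} estimated the integral in the solution formula as we do in Proposition \ref{p:trans}. The use of the effective flux to produce a damped transport equation is classical \cite{BdV,NP}, as is the vorticity form of the slip condition \cite{CMR}; both appear in \cite{MP}. Comparing densities in a negative norm when the pressure is linear is an idea of Hoff \cite{Hoff}, brought to the stationary problem in \cite{MP}. No lemma of these papers is used below. We rely only on the three standard facts stated next.

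\subsection{Functional spaces}

For $0<s<1$, the space $W^s_p(\Omega)$ carries the norm
$$
\|w\|_{L_p(\Omega)}+\Big(\iint_{\Omega^2}\frac{|w(x)-w(x')|^p}{|x-x'|^{2+sp}}\,dx\,dx'\Big)^{1/p}.
$$
On a curve, $2+sp$ is replaced by $1+sp$. A bi-Lipschitz change of variables leads to an equivalent norm. For any non-integer $t$, the space $W^t_p(\Omega)$ consists of the restrictions to $\Omega$ of elements of $B^t_{p,p}(\R^2)$. We write $\|\cdot\|_t$ for its norm and $|\cdot|_t$ for the norm of $W^{t-1/p}_p(\Gamma)$. We also put $a^\perp=(-a_2,a_1)$, $\nabla^\perp=(-\de_2,\de_1)$ and $\rot u=\de_1u_2-\de_2u_1$.

In the following facts $\Omega$ is bounded, simply connected and of class $C^3$, and $2/p<s<1$.

\begin{fa}[\cite{Gr,Tr}]\label{f:spaces}
We have $W^s_p(\Omega)\subset C^{s-2/p}(\overline\Omega)$, and the spaces $W^s_p(\Omega)$ and $W^{s-1/p}_p(\Gamma)$ are algebras. Differentiation maps $W^t_p$ into $W^{t-1}_p$, and the imbedding $W^t_p\subset W^{t-1}_p$ is compact. For $t=s,1+s$ there is a bounded extension operator to $\R^2$, and traces satisfy $|w|_t\le C\|w\|_t$. The space $W^{s-1}_p(\Omega)$ is the dual of $W^{1-s}_{p'}(\Omega)$, and therefore
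$$
\|aw\|_{s-1}\le C\|a\|_{C^1(\overline\Omega)}\|w\|_{s-1},\qquad \Big|\int_\Omega w\,dx\Big|\le C\|w\|_{s-1}.
$$
\end{fa}

\begin{fa}\label{f:dir}
For $t=s,\,1+s,\,2+s$ the map $\phi\mapsto(\Delta\phi,\phi|_\Gamma)$ is an isomorphism of $W^t_p(\Omega)$ onto $W^{t-2}_p(\Omega)\times W^{t-1/p}_p(\Gamma)$.
\end{fa}

\noindent
This is the $L_p$ theory of the Dirichlet problem \cite{Gr,JK}. The orders $1+s$ and $2+s$ are interpolated from the orders $1,2,3$. The order $s$ is the transpose of the order $2-s$ with exponent $p'$.

\begin{fa}[Poincar\'e lemma, {\cite[Theorem 1.1]{CM}}]\label{f:poin}
If $F\in W^{s-1}_p(\Omega)$ and $\rot F=0$, then $F=\nabla g$ for some $g$ with $\|g\|_s\le C\|F\|_{s-1}$.
\end{fa}

\subsection{Problem formulation}

We look for solutions near the constant flow $\bar v=(v^*,0)$, $\bar\rho=1$, where $v^*>0$.

\begin{df}
A strong solution of \eqref{main} is a pair $(v,\rho)\in W^{1+s}_p(\Omega)\times W^s_p(\Omega)$ which satisfies the two differential equations in the sense of distributions and the boundary conditions pointwise.
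\end{df}

For such a pair, the stress tensor and $\rho v$ are continuous on $\overline\Omega$ and have continuous divergence. Green's formula thus applies to them, and the definition is equivalent to the weak formulation with test functions on which \cite{MP} is based.

\subsection{The domain}

We treat at once the general domains of \cite{MP}. Let
$$
\Omega=\{x:\ \alpha<x_2<\beta,\ \ \ux(x_2)<x_1<\ox(x_2)\}
$$
be of class $C^3$, where $\ux,\ox$ are continuous on $[\alpha,\beta]$ and $\ux<\ox$ on $(\alpha,\beta)$. The boundary consists of the graph $\Gamma_{in}$ of $\ux$, the graph $\Gamma_{out}$ of $\ox$, and a set $\Gamma_0$ made of two horizontal segments, which may reduce to points. We parametrize $\Gamma_{in}$ by the height, $\gamma(\zeta)=(\ux(\zeta),\zeta)$.

The points of the two graphs at which $n_1=0$ are called singularity points, and there are finitely many of them. We fix a finite union of arcs $\Gamma^s_{in}$ which is a neighbourhood in $\Gamma_{in}$ of those lying on $\Gamma_{in}$. The condition on the flatness of the boundary is
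\begin{equation}\label{flat}
|\ux(\zeta)-\ux(\zeta')|\le C|\zeta-\zeta'|^\delta\qquad\mbox{for some }\delta\in(0,1).
\end{equation}
It is a restriction only near the singularity points, since elsewhere $\ux$ is Lipschitz.

As in \cite{MP}, the sign of $d$ corresponds to the division of the boundary, and on the inflow part $d$ is comparable with $\bar v\cdot n$. Precisely, for a fixed $\kappa\in(0,1)$,
\begin{equation}\tag{A}\label{A}
\begin{array}{c}
|d-v^*n_1|\le\kappa v^*|n_1|\ \mbox{ on }\Gamma_{in},\qquad d=0\ \mbox{ on }\Gamma_0,\\[3pt]
d>0\ \mbox{ on }\Gamma_{out}\mbox{ outside the singularity points}.
\end{array}
\end{equation}
The first of these conditions is (A1) of \cite{MP}, because $|n_1|=(1+|\ux'|^2)^{-1/2}$ on $\Gamma_{in}$.

\subsection{Main result}

The size of the data is measured by
\begin{align*}
D_0&=\|b-fv^*\tau_1\|_{W^{s-1/p}_p(\Gamma)}+\|d-v^*n_1\|_{W^{1+s-1/p}_p(\Gamma)}+\|\rho_{in}-1\|_{W^s_p(\Gamma_{in})},\\
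D_1&=D_0+\|\rho_{in}-1\|_{W^r_p(\Gamma^s_{in})}.
\end{align*}

\begin{tw}\label{t1}
Let $\Omega$ be as above, and let $2/p<s<\delta$ and $r>s/\delta$. Let $\pi(\rho)=K\rho$ with $K>0$, and let $\mu>0$, $\mu+\nu\ge0$. Let $f\in W^{s-1/p}_p(\Gamma)$ be nonnegative, with $2f\ge v^*|n_1|$ on $\Gamma_{in}$. Then there are constants $\ep_*,C_*>0$ with the following property. If the data
$$
b\in W^{s-1/p}_p(\Gamma),\qquad d\in W^{1+s-1/p}_p(\Gamma),\qquad \rho_{in}\in W^s_p(\Gamma_{in})\cap W^r_p(\Gamma^s_{in})
$$
satisfy \eqref{A} and $C_*D_1\le\ep_*$, then \eqref{main} has a strong solution such that
\begin{equation}\label{est}
\|v-\bar v\|_{W^{1+s}_p(\Omega)}+\|\rho-1\|_{W^s_p(\Omega)}\le C_*D_1 .
\end{equation}
It is the only strong solution for which the left side of \eqref{est} is at most $\ep_*$.
\end{tw}

\begin{rem}
This is Theorem 1 of \cite{MP} without the assumption that $\mu$ is large. We have written out the standing conditions on $\nu$ and $f$, which that statement leaves implicit.
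\end{rem}

\begin{rem}\label{r:D}
In \cite{MP} the bound is stated with a Lipschitz function of $D_0$ alone, although the estimates leading to it contain the $W^r_p$ norm of the inflow density. In that form the bound is false, as we show in Section \ref{s:end}. Existence and uniqueness do follow from the smallness of $D_0$. Indeed, let $\|\rho_{in}-1\|_{W^r_p(\Gamma^s_{in})}\le R$ with any $R$, and take $r'\in(s/\delta,r)$. By interpolation the $W^{r'}_p$ norm is at most $CD_0^aR^{1-a}$, where $a=\frac{r-r'}{r-s}$. So Theorem \ref{t1} applies with $r'$ once $D_0$ is small in terms of $R$, and gives the bound $C(D_0+D_0^aR^{1-a})$.
\end{rem}

Section \ref{s:lin} contains the linear estimates, and Section \ref{s:proof} the contraction argument. We first rewrite the problem. Dividing $v$ by $v^*$ and rescaling the coefficients, we assume $v^*=1$. Since $s/\delta<1$, we may also assume $r<1$. Put
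$$
u=v-\bar v,\qquad w=\rho-1,\qquad \lambda=2\mu+\nu,\qquad k=K/\lambda,
$$
and introduce the normalized effective flux and the vorticity,
$$
g=\dv u-kw,\qquad \omega=\rot u.
$$
Let $\chi\in C^1(\Gamma)$ be the curvature, so that $\de_\tau n=\chi\tau$. On $\Gamma$ we have $\omega=\tau\cdot\de_nu-n\cdot\de_\tau u$, hence
$$
n\cdot2{\bf D}(u)\cdot\tau=\omega+2n\cdot\de_\tau u=\omega+2\de_\tau(u\cdot n)-2\chi\,u\cdot\tau .
$$
Together with $\Delta u=\nabla\dv u+\nabla^\perp\omega$, this shows that \eqref{main} is equivalent to
\begin{equation}\label{sys}
\begin{array}{ll}
\dv(wv)+kw=-g, & w|_{\Gamma_{in}}=w_{in},\\[3pt]
\dv u=kw+g,\quad \rot u=\omega, & u\cdot n|_\Gamma=\theta,\\[3pt]
\lambda\nabla g+\mu\nabla^\perp\omega=\de_1u+N,\qquad & \mu\omega|_\Gamma=B-(f-2\mu\chi)\,u\cdot\tau,
\end{array}
\end{equation}
where
$$
N=(u+wv)\cdot\nabla u,\qquad w_{in}=\rho_{in}-1,\qquad \theta=d-n_1,\qquad B=b-f\tau_1-2\mu\de_\tau\theta .
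$$
With the notation $\|w_{in}\|_{in}=\|w_{in}\|_{W^s_p(\Gamma_{in})}+\|w_{in}\|_{W^r_p(\Gamma^s_{in})}$ we have
$$
\|w_{in}\|_{in}+|\theta|_{1+s}+|B|_s\le CD_1.
$$
Constants may depend on the domain, the exponents, $\kappa$ and the coefficients $\mu,\nu,K,f$, but never on $b,d,\rho_{in}$ or on the unknowns.

\section{Linear problems and a priori bounds}\label{s:lin}

We call $u$ \emph{admissible} if $\|u\|_{1+s}\le\ep_0$ and the normal component of $v=\bar v+u$ satisfies \eqref{A}. The constant $\ep_0$ is chosen small enough for the proofs of Lemma \ref{l:flow} and Proposition \ref{p:cont}. Note that $u=0$ is admissible.

\subsection{Steady transport equation}

We begin by straightening the streamlines.

\begin{lem}\label{l:flow}
Let $u$ be admissible. There is a $C^1$ diffeomorphism $\Psi$ of $\R^2$ which maps horizontal lines to streamlines, $\de_1\Psi=(v/v_1)\circ\Psi$, and satisfies
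$$
\Omega':=\Psi^{-1}(\Omega)=\{(x_1,y):\ \alpha'<y<\beta',\ \ \ell(y)<x_1<\ell_+(y)\},
$$
$$
\ell(y)=\ux(h(y)),\qquad \Psi(\ell(y),y)=\gamma(h(y)).
$$
Both $\Psi$ and $h:[\alpha',\beta']\to[\alpha,\beta]$ are bi-Lipschitz bijections, with constants independent of $u$.
\end{lem}

\begin{proof}
Extend $u$ to $\R^2$ with support in a fixed ball and $\|u\|_{C^1}\le C\ep_0$. Solve
$$
\de_1Y=(v_2/v_1)(x_1,Y),\qquad Y(0,y)=y,
$$
and put $\Psi(x_1,y)=(x_1,Y(x_1,y))$. The derivative $\de_yY=\exp\int_0^{x_1}\de_2(v_2/v_1)(t,Y)\,dt$ is close to $1$, so $\Psi$ is a bi-Lipschitz $C^1$ diffeomorphism.

Regard $y$ as a function of $x$. Since $v\cdot\nabla y=0$, we have $\nabla y=a\,v^\perp$ with $a=\de_2y/v_1\in[\frac12,2]$. Therefore, along $\Gamma$,
\begin{equation}\label{label}
\de_\tau y=a\,v\cdot n,\qquad\mbox{while}\qquad \de_\tau x_2=n_1 .
\end{equation}
By \eqref{A}, on $\Gamma_{in}$ these two derivatives have the same sign and comparable size. Thus $y$ is an increasing bi-Lipschitz function of the height on $\Gamma_{in}$, and we let $h$ be its inverse. Also by \eqref{A} and \eqref{label}, $y$ increases strictly with the height on $\Gamma_{out}$ and is constant on each segment of $\Gamma_0$. The Jordan curve $\Psi^{-1}(\Gamma)$ therefore consists of two graphs over one interval $[\alpha',\beta']$, joined by horizontal segments. The graph corresponding to $\Gamma_{in}$ is the left one, since $v$ points into $\Omega$ there.
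\end{proof}

The next lemma explains the condition $r>s/\delta$. Its proof uses a pointwise inequality in the style of Haj\l asz \cite{Haj}.

\begin{lem}\label{l:bd}
We have $\|w_{in}\circ\gamma\|_{W^s_p(\alpha,\beta)}\le C\|w_{in}\|_{in}$.
\end{lem}

\begin{proof}
The $L_p$ norm is bounded because $d\zeta\le d\sigma$, where $\sigma$ is the arc length. By compactness it remains to bound the seminorm on small intervals $S$ on which either $\gamma$ is bi-Lipschitz or $\gamma(S)\subset\Gamma^s_{in}$. The first case is immediate. In the second, define on $\gamma(S)$
$$
m(\xi)=\Big(\int_{\gamma(S)}\frac{|w_{in}(\xi)-w_{in}(\eta)|^p}{|\xi-\eta|^{1+rp}}\,d\sigma(\eta)\Big)^{1/p},
\qquad\mbox{so that}\quad \|m\|_{L_p}\le\|w_{in}\|_{in}.
$$
Given $\xi,\xi'\in\gamma(S)$, average $|w_{in}(\xi)-w_{in}(\eta)|+|w_{in}(\eta)-w_{in}(\xi')|$ over $\eta$ in the arc between them, whose length is comparable with $|\xi-\xi'|$. H\"older's inequality gives
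$$
|w_{in}(\xi)-w_{in}(\xi')|\le C|\xi-\xi'|^r\big(m(\xi)+m(\xi')\big).
$$
By \eqref{flat}, $|\gamma(\zeta)-\gamma(\zeta')|\le C|\zeta-\zeta'|^\delta$. Hence the $p$-th power of the seminorm on $S$ is at most
$$
C\iint_{S^2}m(\gamma(\zeta))^p\,|\zeta-\zeta'|^{(\delta r-s)p-1}\,d\zeta'\,d\zeta\le C\|m\|_{L_p}^p .\qedhere
$$
\end{proof}

For a continuous function $w$ we understand $v\cdot\nabla w$ as the distribution $\dv(wv)-w\dv v$.

\begin{prop}\label{p:trans}
Let $u$ be admissible and $H\in W^s_p(\Omega)$. The problem
$$
v\cdot\nabla w=H,\qquad w|_{\Gamma_{in}}=w_{in}
$$
has a solution, linear in $(H,w_{in})$, with $\|w\|_s\le C(\|H\|_s+\|w_{in}\|_{in})$. Any solution of class $C^1(\overline\Omega)$ coincides with this one.
\end{prop}

\begin{proof}
Extend $H/v_1$ to $\R^2$ and put $\tilde H=(H/v_1)\circ\Psi$. Then $\|\tilde H\|_{W^s_p(\R^2)}+\|\tilde H\|_{L_\infty}\le C\|H\|_s$. For $\xi=(x_1,y)\in\Omega'$ let $T(\xi)=x_1-\ell(y)$, so that $0<T\le L:=\operatorname{diam}\Omega$. With $e_1=(1,0)$, define
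\begin{equation}\label{formula}
w(\Psi(\xi))=w_{in}(\gamma(h(y)))+I(\xi),\qquad I(\xi)=\int_0^{T(\xi)}\tilde H(\xi-te_1)\,dt .
\end{equation}
Every $C^1$ solution is given by this formula. Conversely, the function so defined is continuous on $\overline\Omega$, takes the boundary values $w_{in}$, and satisfies $\de_1(w\circ\Psi)=\tilde H$. Mollifying $w\circ\Psi$ and passing to the limit, we get $v\cdot\nabla w=H$.

It suffices to estimate the two terms of \eqref{formula} in $W^s_p(\Omega')$. Both are bounded functions, so only the seminorms matter. The first term depends on $y$ alone, and $\int_\R|\xi-\xi'|^{-2-sp}dx_1'=C|y-y'|^{-1-sp}$. Its seminorm is thus at most $C\|w_{in}\circ\gamma\circ h\|_{W^s_p(\alpha',\beta')}\le C\|w_{in}\|_{in}$, by Lemmas \ref{l:flow} and \ref{l:bd}.

For the second term, $T$ is $\delta$-H\"older by \eqref{flat} and Lemma \ref{l:flow}. Hence
$$
|I(\xi)-I(\xi')|\le C\|\tilde H\|_{L_\infty}|\xi-\xi'|^\delta+\int_0^L|\tilde H(\xi-te_1)-\tilde H(\xi'-te_1)|\,dt .
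$$
The first summand contributes at most $C\|\tilde H\|_{L_\infty}$ to the seminorm, because $s<\delta$. The second contributes at most $L\|\tilde H\|_{W^s_p(\R^2)}$, by Minkowski's inequality.
\end{proof}

\subsection{Two elliptic problems}

\begin{lem}\label{l:dc}
Let $G,\omega\in W^s_p(\Omega)$ and $\theta\in W^{1+s-1/p}_p(\Gamma)$, with $\int_\Omega G=\int_\Gamma\theta$. There is a unique $u\in W^{1+s}_p(\Omega)$ with $\dv u=G$, $\rot u=\omega$ and $u\cdot n|_\Gamma=\theta$. It satisfies
$$
\|u\|_t\le C\big(\|G\|_{t-1}+\|\omega\|_{t-1}+|\theta|_t\big)\qquad\mbox{for }t=s\mbox{ and }t=1+s .
$$
\end{lem}

\begin{proof}
Solve $\Delta\phi=G$, $\phi|_\Gamma=0$. The function $\de_n\phi-\theta$ has mean zero on $\Gamma$, so it has a primitive $\psi_0$ on $\Gamma$, which we take with mean zero. Solve $\Delta\psi=\omega$, $\psi|_\Gamma=\psi_0$. Since $\nabla^\perp\psi\cdot n=-\de_\tau\psi$, the field $u=\nabla\phi+\nabla^\perp\psi$ is a solution. Both estimates follow from Fact \ref{f:dir}. A solution with zero data has the form $\nabla^\perp\psi$ with $\psi$ harmonic and constant on $\Gamma$, so it vanishes.
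\end{proof}

\begin{lem}\label{l:cr}
Let $F\in W^{s-1}_p(\Omega)$, $\omega_0\in W^{s-1/p}_p(\Gamma)$ and $g_0\in\R$. There is a unique pair $g,\omega\in W^s_p(\Omega)$ with $\lambda\nabla g+\mu\nabla^\perp\omega=F$, $\omega|_\Gamma=\omega_0$ and $\int_\Omega g=g_0$. It satisfies
$$
\|g\|_s+\|\omega\|_s\le C\big(\|F\|_{s-1}+|\omega_0|_s+|g_0|\big).
$$
\end{lem}

\begin{proof}
Necessarily $\mu\Delta\omega=\rot F$, and Fact \ref{f:dir} determines and bounds $\omega$. Then apply Fact \ref{f:poin} to $F-\mu\nabla^\perp\omega$ and adjust the constant in $g$.
\end{proof}

\subsection{Continuity equation}

The second part of the next proposition is the estimate for differences. It needs no derivative of $q$.

\begin{prop}\label{p:cont}
Let $u$ be admissible.

{\rm(i)} For $g\in W^s_p(\Omega)$ there is a unique $w\in W^s_p(\Omega)$ with $\dv(wv)+kw=-g$ and $w|_{\Gamma_{in}}=w_{in}$. It satisfies $\|w\|_s\le C(\|g\|_s+\|w_{in}\|_{in})$.

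{\rm(ii)} Let $z,q\in W^s_p(\Omega)$, and suppose that the field $J=zv+q$ satisfies $\dv J+kz=0$ in $\Omega$ and $J\cdot n=0$ on $\Gamma_{in}$. Then, for every $U\in W^{1+s}_p(\Omega)$,
$$
\|z\|_{s-1}\le C\|q\|_s,\qquad \|J\cdot\nabla U\|_{s-1}\le C\|q\|_s\|U\|_{1+s}.
$$
\end{prop}

\begin{proof}
(i) For $W=e^{kx_1}w$ the problem reads
$$
v\cdot\nabla W=-e^{kx_1}g+(ku_1-\dv u)W,\qquad W|_{\Gamma_{in}}=e^{kx_1}w_{in}.
$$
Since $\|ku_1-\dv u\|_s\le C\ep_0$, Proposition \ref{p:trans} and a Neumann series give a solution with the stated bound. Uniqueness follows from (ii) with $q=0$.

(ii) We have
$$
\dv(e^{kx_1}J)=ke^{kx_1}(zu_1+q_1)=:G .
$$
Fix $\phi_0\in C^2(\Gamma)$ which vanishes on $\Gamma_{in}$ and has integral $1$. Lemma \ref{l:dc} provides a field $Q$ with $\dv Q=G$, $\rot Q=0$ and $Q\cdot n=\phi_0\int_\Omega G$. By Fact \ref{f:spaces},
\begin{equation}\label{Q}
\|Q\|_s\le C\|G\|_{s-1}\le C\big(\ep_0\|z\|_{s-1}+\|q\|_s\big).
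\end{equation}
The field $e^{kx_1}J-Q$ is continuous, divergence free and tangent to $\Gamma_{in}$. Hence it has a stream function:
\begin{equation}\label{stream}
e^{kx_1}(zv+q)-Q=\nabla^\perp\varphi,\qquad \varphi\in C^1(\overline\Omega),\qquad \varphi|_{\Gamma_{in}}=0 .
\end{equation}
Multiplying \eqref{stream} by $v^\perp$ eliminates $z$ and leaves
$$
v\cdot\nabla\varphi=v^\perp\cdot(e^{kx_1}q-Q).
$$
So $\|\varphi\|_s\le C(\|q\|_s+\|Q\|_s)$ by Proposition \ref{p:trans}. The first component of \eqref{stream} expresses $z$ through $\de_2\varphi$, $Q_1$ and $q_1$, with $C^1$ coefficients. Therefore
$$
\|z\|_{s-1}\le C\big(\|\varphi\|_s+\|Q\|_s+\|q\|_s\big)\le C\big(\ep_0\|z\|_{s-1}+\|q\|_s\big).
$$
For small $\ep_0$ this and \eqref{Q} give $\|z\|_{s-1}+\|Q\|_s+\|\varphi\|_s\le C\|q\|_s$. The last assertion follows from the identity
$$
e^{kx_1}J\cdot\nabla U=Q\cdot\nabla U-\dv(\varphi\nabla^\perp U),
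$$
because $W^s_p$ is an algebra.
\end{proof}

\subsection{Solution of the linearized system}

Given an admissible $u$ and a pair $Z=(g,\omega)\in W^s_p\times W^s_p$, we solve the three lines of \eqref{sys} one after another. That is, with $v=\bar v+u$ and $N=(u+wv)\cdot\nabla u$, we define $w$, then $\tilde u$, then $\tilde Z=(\tilde g,\tilde\omega)$ by
\begin{align}
&\dv(wv)+kw=-g, && w|_{\Gamma_{in}}=w_{in},\label{S1}\\
&\dv\tilde u=kw+g-c,\quad\rot\tilde u=\omega, && \tilde u\cdot n|_\Gamma=\theta,\label{S2}\\
&\lambda\nabla\tilde g+\mu\nabla^\perp\tilde\omega=\de_1\tilde u+N, && \mu\tilde\omega|_\Gamma=B-(f-2\mu\chi)\,\tilde u\cdot\tau .\label{S3}
\end{align}
The constant $c$ in \eqref{S2} and the free constant in $\tilde g$ are fixed by
$$
\int_\Omega(kw+g-c)\,dx=\int_\Gamma\theta\,d\sigma=\int_\Omega(kw+\tilde g)\,dx .
$$
In particular, $\tilde Z=Z$ forces $c=0$. So the solutions of \eqref{sys} with admissible $u$ correspond exactly to the pairs $(u,Z)$ for which $(\tilde u,\tilde Z)=(u,Z)$. Proposition \ref{p:cont} and Lemmas \ref{l:dc} and \ref{l:cr} give
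\begin{align}
\|w\|_s&\le C\big(\|Z\|_s+\|w_{in}\|_{in}\big),\label{E1}\\
\|\tilde u\|_t&\le C\big(\|w\|_{t-1}+\|Z\|_{t-1}+|\theta|_t\big),\qquad t=s,\ 1+s,\label{E2}\\
\|\tilde Z\|_s&\le C\big(\|\tilde u\|_s+\|w\|_{s-1}+\|N\|_{s-1}+|B|_s+|\theta|_s\big).\label{E3}
\end{align}

When $u=0$ and the data $w_{in},\theta,B$ vanish, we have $N=0$, and the map $Z\mapsto\tilde Z$ is linear. We denote it by $\A$.

\begin{prop}\label{p:lin}
The operator $I-\A$ is an isomorphism of $W^s_p\times W^s_p$.
\end{prop}

\begin{proof}
By \eqref{E1} and \eqref{E2}, the map $Z\mapsto(w,\tilde u)$ is bounded into $W^s_p\times W^{1+s}_p$, hence compact into $W^{s-1}_p\times W^s_p$. So $\A$ is compact by \eqref{E3}, and it suffices to show that $\A Z=Z$ implies $Z=0$.

In that case $c=0$. Undoing the passage from \eqref{main} to \eqref{sys}, we see that $U=\tilde u$ and $w$ solve
$$
\de_1U=\dv\big(2\mu{\bf D}(U)+(\nu\dv U-Kw)\,{\rm Id}\big),\qquad \de_1w+\dv U=0,
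$$
with the homogeneous boundary conditions of \eqref{main}. Multiply the first equation by $U$ and integrate. The second equation gives $-\int_\Omega w\dv U=\frac12\int_\Gamma w^2n_1$, so we obtain
\begin{multline*}
\int_\Omega\Big\{\mu(\de_1U_1-\de_2U_2)^2+\mu(\de_2U_1+\de_1U_2)^2+(\mu+\nu)(\dv U)^2\Big\}dx\\
+\int_\Gamma\Big(f+\frac{n_1}2\Big)|U|^2d\sigma+\frac K2\int_{\Gamma_{out}}w^2n_1\,d\sigma=0 .
\end{multline*}
All terms are nonnegative. Hence $U_1+iU_2$ is holomorphic and vanishes on an arc of $\Gamma_{out}$. Its extension by zero across that arc is again holomorphic, so $U=0$. Then $\de_1w=0$, whence $w=0$ and $Z=0$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s:proof}

As in the proof of the inverse function theorem, we correct the scheme by its linear part:
$$
\Phi(u,Z)=(\tilde u,\hat Z),\qquad \hat Z=(I-\A)^{-1}(\tilde Z-\A Z).
$$
Since $\hat Z=Z$ if and only if $\tilde Z=Z$, the fixed points of $\Phi$ are the solutions of \eqref{sys}.

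Let $u_0$ be the field given by Lemma \ref{l:dc} with $u_0\cdot n=\theta$, constant divergence and zero vorticity. By that lemma, \eqref{E1} and \eqref{E2}, there is a constant $M$ such that, for all admissible $u$,
\begin{equation}\label{M}
\|u_0\|_{1+s}\le MD_1,\qquad \|\tilde u\|_{1+s}\le\tfrac12M\big(\|Z\|_s+D_1\big).
\end{equation}
For $0<\ep\le\min\{1,\ep_0/M\}$ with $\ep\ge D_1$ we put
$$
\B_\ep=\big\{(u,Z):\ u\cdot n|_\Gamma=\theta,\ \ \|u\|_{1+s}\le M\ep,\ \ \|Z\|_s\le\ep\big\}.
$$
This set contains $(u_0,0)$. For its elements $u$ is admissible, and $\|w\|_s\le C\ep$ by \eqref{E1}. For two elements $(u,Z)$ and $(u',Z')$ we write $[X]=X-X'$ for the difference of any quantity attached to them.

\begin{prop}\label{p:diff}
For two elements of $\B_\ep$ let $\Lambda=\|[u]\|_s+\|[Z]\|_s$. Then, with $C$ independent of $\ep$,
$$
\|[\hat Z]\|_s\le C\ep\Lambda,\qquad \|[\tilde u]\|_s\le C\|[Z]\|_s+C\ep\Lambda .
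$$
\end{prop}

\begin{proof}
Let $w^0$, $\tilde u^0$ and $\A[Z]$ be the results of the linear scheme applied to $[Z]$. Then $\|w^0\|_s+\|\tilde u^0\|_{1+s}\le C\|[Z]\|_s$. Put
$$
z=[w]-w^0,\qquad q=w'[u]+w^0u,\qquad J=zv+q=[wv]-w^0\bar v .
$$
Subtracting the three equations \eqref{S1} gives $\dv J+kz=0$. On $\Gamma_{in}$ the functions $z$, $w^0$ and $[u]\cdot n$ vanish, so $J\cdot n=0$ there. Since $\|q\|_s\le C\ep\Lambda$, Proposition \ref{p:cont}(ii) yields
\begin{equation}\label{z}
\|z\|_{s-1}+\|J\cdot\nabla u\|_{s-1}\le C\ep\Lambda .
\end{equation}

Next we treat the convective term. Let $j=u'+w'v'$. By \eqref{S1}, $\dv j=\dv u'-kw'-g'$, so $\|j\|_s+\|\dv j\|_s\le C\ep$. We have
$$
[N]=\big([u]+w^0\bar v\big)\cdot\nabla u+J\cdot\nabla u+\sum_{i=1}^2\de_i\big(j_i[u]\big)-[u]\dv j .
$$
By \eqref{z} and the algebra property of $W^s_p$, it follows that $\|[N]\|_{s-1}\le C\ep\Lambda$.

The field $[\tilde u]-\tilde u^0$ solves \eqref{S2} with $(z,0,0)$ in place of $(w,Z,\theta)$. So \eqref{E2} with $t=s$ gives
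$$
\|[\tilde u]-\tilde u^0\|_s\le C\ep\Lambda,
$$
which proves the second assertion. Finally, $[\tilde Z]-\A[Z]$ solves \eqref{S3} with $([\tilde u]-\tilde u^0,z,[N])$ in place of $(\tilde u,w,N)$ and with $B=\theta=0$. By \eqref{E3} its norm in $W^s_p$ is at most $C\ep\Lambda$. The first assertion now follows from Proposition \ref{p:lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
At the point $(u_0,0)$, the estimates \eqref{E1}--\eqref{M} give $\|\hat Z\|_s\le CD_1$. Comparing any element of $\B_\ep$ with this point by Proposition \ref{p:diff}, we find a constant $C_1\ge1$ such that
$$
\|\hat Z\|_s\le C_1(D_1+\ep^2)\qquad\mbox{on }\B_\ep .
$$
Together with \eqref{M}, this shows that $\Phi$ maps $\B_\ep$ into itself whenever $2C_1D_1\le\ep\le\ep_1$, where $\ep_1$ is a small constant.

Give $\B_\ep$ the distance $\|[Z]\|_s+\sqrt\ep\,\|[u]\|_s$. It is then complete, because closed balls of $W^{1+s}_p$ are closed in $W^s_p$ and the trace is continuous on $W^s_p$. By Proposition \ref{p:diff},
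$$
\|[\hat Z]\|_s+\sqrt\ep\,\|[\tilde u]\|_s\le C\sqrt\ep\,\big(\|[Z]\|_s+\sqrt\ep\,\|[u]\|_s\big).
$$
So, after decreasing $\ep_1$, the map $\Phi$ has exactly one fixed point in $\B_\ep$ for each $\ep>0$ with $2C_1D_1\le\ep\le\ep_1$. These sets are nested, so the fixed point does not depend on $\ep$. Letting $\ep\downarrow2C_1D_1$ and using \eqref{E1}, we obtain \eqref{est} with some $C_*\ge2C_1$.

Finally, choose $\ep_*\le\ep_1$ so small that $\|u\|_{1+s}+\|w\|_s\le\ep_*$ implies $\|u\|_{1+s}\le M\ep_1$ and $\|(\dv u-kw,\rot u)\|_s\le\ep_1$. Every strong solution of this size is then a fixed point of $\Phi$ in $\B_{\ep_1}$, so it coincides with the one we have found.
\end{proof}

\section{Concluding remarks}\label{s:end}

We first justify the claim of Remark \ref{r:D} that $D_1$ cannot be replaced by $D_0$ in \eqref{est}. Let $\Omega$ be the unit disc centred at $(0,1)$, for which $\delta=\frac12$, and let $3/p<s<\frac12$. Take $v^*=1$, $d=n_1$, $b=f\tau_1$ and
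$$
\rho_{in}=1+A\,\eta(\sigma/t).
$$
Here $\sigma$ is the arc length on $\Gamma_{in}$ measured from the origin, $\eta\in C_c^\infty(\frac12,2)$ with $\eta(1)=1$, and $t$ is small. Then $D_0\le CAt^{1/p-s}$. For each $t$ choose $A>0$ so small that Theorem \ref{t1} applies, and suppose that $\|u\|_{1+s}+\|w\|_s\le CD_0$ with $C$ independent of $t$.

The boundary condition gives $v_2(0)=0$, so $|v_2(x)|\le C|x|$. The streamline entering at $\sigma=t$ therefore crosses the axis $x_1=0$ at a point $P\in\overline\Omega$ with $|P|\le Ct^2$. Along it $v\cdot\nabla\rho=-\rho\dv u$, hence $|w(P)-A|\le CtD_0$. On the other hand $w(0)=0$, so the imbedding in Fact \ref{f:spaces} gives $|w(P)|\le Ct^{2s-4/p}D_0$. Altogether
$$
A\le Ct^{2s-4/p}D_0\le CAt^{s-3/p},
$$
which is impossible for small $t$.

The linearity of the pressure enters through the definition of $g$. It makes \eqref{S1} linear in $w$, and it lets the $W^{s-1}_p$ norm of a difference of densities control that of the pressures. Like \cite{MP}, we leave open the question of uniqueness for a general pressure law.

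\end{document}
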